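\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{{\mathbb{R}^N}}
\newcommand{\n}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{\bf On the continuity of the gradient for isotropic quasilinear equations without ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, in every dimension, the Lipschitz solutions of
$-\n\cdot[\phi'(|\n u|^2)\n u]=f\in L^s$, $s>N$, are of class $C^1$
whenever $t\mapsto\phi(t^2)$ is strictly convex, differentiable at the origin and
$C^2$ elsewhere. No ellipticity is assumed. The main step is a Liouville
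theorem. An example shows that the result fails for integrands which are only $C^1$.
\end{abstract}

\section*{Introduction}

This paper concerns the regularity of the solutions of
\begin{equation}\label{eq}
-\n\cdot\left[\phi'(|\n u|^2)\n u\right]=f\quad\hbox{in }\Omega\subset\RN,\qquad N\ge2 .
\end{equation}
Extending \cite{ADP}, Azzollini \cite{Az} solved the problem
\begin{equation}\label{BL}
\left\{\begin{array}{ll}
-\n\cdot\left[\phi'(|\n u|^2)\n u\right]=g(u),& x\in\RN,\\
u(x)\to0,&\hbox{as }|x|\to\infty,
\end{array}\right.
\end{equation}
for nonlinearities of Berestycki-Lions type. There $\phi$ is a $C^1$ function such that, for suitable $1<p<q$,
\begin{itemize}
\item[$(\Phi)$] $t\mapsto\phi(t^2)$ is strictly convex and comparable with $\min\{|t|^p,|t|^q\}$.
\end{itemize}
The method of \cite{Az} is designed to avoid any use of regularity because, as pointed out there, none was known for this class of operators.

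The obstacle is that strict convexity does not imply ellipticity. Set
\[
a(t)=t\phi'(t^2),\qquad A(\xi)=a(|\xi|)\,\xi/|\xi|,
\]
so that \eqref{eq} reads $-\n\cdot A(\n u)=f$. For $|\xi|=t$ the eigenvalues of $DA(\xi)$ are $a(t)/t$ and $a'(t)$. The theory of Ural'tseva \cite{Ur} and Uhlenbeck \cite{Uh}, in the general form due to Lieberman \cite{Li}, deals with functions $a\in C^1(0,\infty)$ such that
\begin{equation}\label{ell}
0<c\le\frac{ta'(t)}{a(t)}\le C\quad\hbox{for all }t>0 .
\end{equation}

De Silva and Savin \cite{DS} raised the question of whether strict convexity alone makes Lipschitz minimizers $C^1$. In the plane, positive answers for large classes of integrands are given in \cite{DS,LL}. In higher dimension they are known when ellipticity fails on a very special set of gradients. Colombo and Figalli \cite{CF} proved the continuity of the gradient outside a convex degeneracy set, and Mooney \cite{Mo} treated finitely many degenerate points lying in a two-dimensional plane. Mooney also found an anisotropic counterexample in $\R^4$. These results do not cover an equation in $\R^3$ for which $a'$ vanishes at one positive value, since then ellipticity fails on a whole sphere.

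We drop \eqref{ell} altogether and assume only that
\begin{itemize}
\item[(a1)] $a$ is continuous and strictly increasing on $[0,\infty)$, and $a(0)=0$;
\item[(a2)] $a\in C^1(0,\infty)$.
\end{itemize}
Thus $a'$ may vanish on any closed nowhere dense set, even one of positive measure, and its behaviour near the origin is arbitrary. Our main result is the following.

\begin{theorem}\label{main}
Assume (a1), (a2) and $f\in L^s_{\rm loc}(\Omega)$ with $s>N$. Then every locally Lipschitz weak solution of \eqref{eq} belongs to $C^1(\Omega)$.
\end{theorem}

For $N=2$ and $f=0$ this follows from \cite{DS,LL}. No H\"older exponent can be expected, as the one-dimensional solution $u'=a^{-1}$ shows. The proof rests on a Liouville theorem.

\begin{theorem}\label{liouville}
Assume (a1), (a2). Then every globally Lipschitz solution of $\n\cdot A(\n v)=0$ in $\RN$ is affine.
\end{theorem}

Lipschitz continuity is a separate matter, governed by the behaviour of $a$ at infinity; see \cite{DF,EPT} for recent work. For problem \eqref{BL} it requires no further assumption, and we obtain the regularity result which was missing in \cite{Az}.

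\begin{theorem}\label{appl}
Let $\phi\in C^2(0,\infty)$ satisfy $(\Phi)$ and let $g$ be continuous. Then every locally bounded weak solution $u\in W^{1,p}_{\rm loc}(\RN)$ of \eqref{BL} is of class $C^1$ and has bounded gradient.
\end{theorem}

Finally, (a2) cannot be removed from Theorem \ref{main}.

\begin{theorem}\label{counter}
For every $N\ge2$ there exist a function $a$ satisfying (a1) and $t/2\le a(t)\le2t$, and a compactly supported Lipschitz function $u\notin C^1(\RN)$, such that $\n\cdot A(\n u)\in L^s(\RN)$ for all $s<\infty$.
\end{theorem}

After a change of $a$ for large $t$, this example satisfies $(\Phi)$ with $q=2$. We do not know whether (a2) can be removed when $f$ is bounded, or when $f=0$ and $N\ge3$.

The proof of Theorem \ref{main} has two parts. The first is a De Giorgi iteration, based on the classical fact that convex functions of the gradient are subsolutions. We run it on truncated cones in the space of gradients. Their lateral boundary is radial, so it is crossed only in the directions in which the equation is elliptic, and their two ends are placed where $a'>0$.

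The second part is a substitute for the strong maximum principle. We show that a maximum of $|\n v|$ spreads along a level set of $v$, that this level set is a hyperplane, and that then $v$ is affine. Propagation of maxima in the nondegenerate directions goes back to Nirenberg \cite{Ni}. Here the differentiated equation is too rough for his argument, so we double the variables, in the spirit of \cite{IL,AC}.

Section \ref{sec1} collects some preliminaries. The two parts of the argument are in sections \ref{sec2} and \ref{sec3}. In section \ref{sec4} we prove Theorems \ref{main}--\ref{appl}, and in section \ref{sec5} we construct the counterexample.

\subsection*{Notation}
\begin{itemize}
\item We write $x=(x',x_N)\in\R^{N-1}\times\R$. The ball of center $x$ and radius $r$ is $B_r(x)$, and $B_r=B_r(0)$.
\item $|\cdot|$ is the Lebesgue measure and $\mathcal H^k$ the Hausdorff measure.
\item For a function $v$ we set $w=|\n v|$. Where $w>0$ we set $\nu=\n v/w$, $v_{\nu\nu}=D^2v[\nu,\nu]$ and $\Delta_Tv=\Delta v-v_{\nu\nu}$.
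\item $\mathcal E=\{t>0\mid a'(t)>0\}$. Under (a1), (a2) this set is open and dense in $(0,\infty)$.
\item The positive constants $C$ and $c$ may vary from one occurrence to the next.
\end{itemize}

\section{The functional setting}\label{sec1}

Unless otherwise stated, a \emph{solution} is a locally Lipschitz weak solution. The equation is invariant under isometries of $\RN$ and under $(u,f)\mapsto(-u,-f)$. The function $(u(x+r\,\cdot)-u(x))/r$ is a solution with datum $rf(x+r\,\cdot)$. The locally uniform limits of these functions along sequences $r\to0$ are the \emph{blow-ups} of $u$ at $x$.

Set $D(\xi,\eta)=(A(\xi)-A(\eta))\cdot(\xi-\eta)$. For unit vectors $\nu,\tilde\nu$,
\begin{equation}\label{D}
D(t\nu,\tilde t\tilde\nu)=(a(t)-a(\tilde t))(t-\tilde t)+\tfrac12\big(a(t)\tilde t+a(\tilde t)t\big)|\nu-\tilde\nu|^2 .
\end{equation}
Hence $D>0$ off the diagonal, and the weak comparison principle holds.

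\begin{lemma}\label{compact}
Assume (a1). Let $u_k$ be equi-Lipschitz solutions of $-\n\cdot A_k(\n u_k)=f_k$, where $A_k\to A$ and $u_k\to v$ locally uniformly and $f_k\to f$ in $L^1_{\rm loc}$. Then $\n u_k\to\n v$ locally in measure and $-\n\cdot A(\n v)=f$.
\end{lemma}
\begin{proof}
Test with $\zeta(u_k-v)$, where $\zeta\ge0$ is a cut-off function. Since $\n u_k\rightharpoonup\n v$, we get $\int\zeta D(\n u_k,\n v)\to0$.
\end{proof}

From now until section \ref{sec5} we assume (a1), (a2). When dealing with solutions such that $|\n u|\le L$, we may change $a$ beyond $L$ and suppose that $a(t)=t$ for large $t$. We fix smooth functions $a_\eps$ with $a_\eps'>0$, linear near $0$ and equal to $t$ on a fixed half-line, such that as $\eps\to0$
\[
a_\eps\to a\ \hbox{ uniformly},\qquad a_\eps'\to a'\ \hbox{ uniformly on }[t,\infty)\hbox{ for each }t>0 .
\]
We define $A_\eps$ and $D_\eps$ accordingly. All the constants below are independent of $\eps$, provided $\eps$ is small. The equation
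\begin{equation}\label{reg}
\n\cdot A_\eps(\n v)=0
\end{equation}
is uniformly elliptic, so its $H^1$ solutions are smooth \cite{LU}. Where $w>0$ it can be written as
\begin{equation}\label{nondiv}
\Delta_Tv+\lambda\,v_{\nu\nu}=0,\qquad\lambda=wa_\eps'(w)/a_\eps(w).
\end{equation}
Setting $\sigma=A_\eps(\n v)=a_\eps(w)\nu$, we also have there
\begin{equation}\label{Q}
Q:=\sum_k\partial_k\sigma\cdot\partial_k\n v=a_\eps'(w)|\n w|^2+a_\eps(w)w|\n\nu|^2 .
\end{equation}

\begin{lemma}\label{approx}
Let $u$ solve \eqref{eq} in $B_1$, with $|\n u|\le L$ and $f\in L^1(B_1)$. Let $v_\eps\in u+H^1_0(B_1)$ solve \eqref{reg}. Then
\[
\limsup_{\eps\to0}\int_{B_1}D_\eps(\n u,\n v_\eps)\le2L\|f\|_{L^1(B_1)} .
\]
If $f=0$, then $\n v_\eps\to\n u$ in measure and $v_\eps\to u$ uniformly.
\end{lemma}
\begin{proof}
By minimality $\n v_\eps$ is bounded in $L^2$, and by the maximum principle $|u-v_\eps|\le2L$. Testing both equations with $u-v_\eps$ gives
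\[
\int D_\eps(\n u,\n v_\eps)=\int f(u-v_\eps)+\int(A_\eps-A)(\n u)\cdot\n(u-v_\eps).
\]
This proves the inequality and, for $f=0$, the convergence of the gradients. It remains to check equicontinuity. For $x_0\in\partial B_1$ and $\delta>0$ we have
\[
|v_\eps(x)-v_\eps(x_0)|\le L\delta+L\delta^{-1}(1-x\cdot x_0)
\]
on $\partial B_1$, hence in $B_1$, because affine functions are solutions. Thus $|v_\eps(x)-v_\eps(x_0)|\le2L|x-x_0|^{1/2}$. Comparing $v_\eps$ with its translates extends this bound to all $x_0\in B_1$.
\end{proof}

\section{Trapping the gradient in a convex set}\label{sec2}

We begin with a Caccioppoli inequality whose right hand side involves only the points where the gradient leaves a given convex set.

\begin{lemma}\label{cacc}
Let $0<r_0\le1$ and let $K\subset\overline B_{R_0}$ be a nonempty compact convex set which either contains $B_{2r_0}$ or is disjoint from it. If $v$ solves \eqref{reg} in $B_1$ and $0<d\le1$, then
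\[
\int_{B_{1/2}\cap\{\dist(\n v,K)\ge d\}}Q\le Cd^{-N-1}\int_{B_1\cap\{\n v\notin K\}}(1+|\n v|^2),
\]
where $C$ depends only on $N,a,r_0,R_0$.
\end{lemma}
\begin{proof}
Let $h_K$ be the support function of $K$ and let $E=\{\n v\notin K\}$. For a unit vector $e$ set $\psi_e=(\partial_ev-h_K(e))^+$. Integrating over the unit sphere, define
\[
\widetilde Q=\int 1_{\{\psi_e>0\}}\,\partial_e\sigma\cdot\partial_e\n v\,de,\qquad
J=\int\psi_e\,\partial_e\sigma\,de=\sum_kP_k(\n v)\partial_k\sigma,
\]
where $P(\xi)=\int(\xi\cdot e-h_K(e))^+e\,de$ is Lipschitz and $|P(0)|\le C$. Both $\widetilde Q$ and $J$ vanish outside $E$. Take a cut-off function $\zeta\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$. Testing $\n\cdot\partial_e\sigma=0$ with $\zeta^2\psi_e$ and integrating in $e$, we get
\begin{equation}\label{id}
\int\zeta^2\widetilde Q=-\int J\cdot\n\zeta^2 .
\end{equation}

The map $e\mapsto\partial_e\sigma\cdot\partial_e\n v$ is a nonnegative quadratic form with trace $Q$. If $\dist(\xi,K)\ge d$, the set $\{e\mid\xi\cdot e>h_K(e)\}$ contains a spherical cap of radius $cd$, and the integral of $e\otimes e$ over this cap is at least $cd^{N+1}I$. Therefore
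\begin{equation}\label{lower}
\widetilde Q\ge cd^{N+1}Q\quad\hbox{where }\dist(\n v,K)\ge d .
\end{equation}
Where $w\ge r_0/2$ the matrix $DA_\eps(\n v)$ is bounded. There $|\partial_e\sigma|^2\le C\,\partial_e\sigma\cdot\partial_e\n v$, and so $|J|\le C(1+w)\widetilde Q^{1/2}$.

Near the origin we have no bound on $DA_\eps$, and we subtract a divergence from $J$. If $B_{2r_0}\subset K$, set $H_k=0$. Otherwise set
\[
H_k=\chi(a_\eps(w))\,\nu\int_0^wP_k(t\nu)\,a_\eps'(t)\,dt ,
\]
where $\chi$ equals $1$ up to $a_\eps(r_0/2)$, vanishes beyond $a_\eps(r_0)$ and is affine in between. Then $H_k$ is locally Lipschitz and $|H_k|\le C1_E$.

Where $0<w<r_0/2$ we have $H_k=P_k(0)\sigma+b_k\nu$, with
\[
b_k=\int_0^w(P_k(t\nu)-P_k(0))a_\eps'(t)\,dt .
\]
Both $b_k$ and its Lipschitz constant with respect to $\nu$ are bounded by $Ca_\eps(w)w$. Moreover
\[
J=\sum_kP_k(0)\partial_k\sigma+\sum_k\big(P_k(\n v)-P_k(0)\big)\big(a_\eps'(w)\partial_kw\,\nu+a_\eps(w)\partial_k\nu\big).
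\]
The terms containing $\partial_k\sigma$ and $\partial_kw$ cancel in $J-\sum\partial_kH_k$. By \eqref{Q},
\[
\Big|J-\sum\partial_kH_k\Big|\le Ca_\eps(w)w|\n\nu|\le CQ^{1/2}.
\]
On $\{w=0\}$ all these quantities vanish a.e. Where $r_0/2\le w\le r_0$ we have $|\n H_k|\le C(a_\eps'(w)|\n w|+|\n\nu|)\le CQ^{1/2}$. Finally, $Q\le C\widetilde Q$ on $\{w\le r_0\}$, by \eqref{lower} with $d=r_0$.

In both cases, then, $|J-\sum\partial_kH_k|\le C(1+w)\widetilde Q^{1/2}1_E$ a.e. Integrating by parts in \eqref{id},
\[
\int\zeta^2\widetilde Q\le C\int_E\zeta(1+w)\widetilde Q^{1/2}+C|E| .
\]
Young's inequality and \eqref{lower} complete the proof.
\end{proof}

The quantity $Q$ controls $\n w$ only where $w\in\mathcal E$. This dictates the choice of the convex sets.

\begin{definition}
We call \emph{admissible} the functions
\begin{equation}\label{ball}
\Gamma(\xi)=\min\big\{1,\tau^{-1}(|\xi|-b)^+\big\},
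\end{equation}
where $\tau>0$ and $I:=[b,b+\tau]\subset\mathcal E$, and the functions
\begin{equation}\label{cone}
\Gamma(\xi)=\min\Big\{1,\tau^{-1}\max\Big(0,\ |\xi|-b,\ m-\xi\cdot e,\ \kappa-\frac{\xi\cdot e}{|\xi|}\Big)\Big\},\quad\Gamma(0)=1,
\end{equation}
where $|e|=1$, $0<\tau<m<b$, $\tau<\kappa<1$ and
$I:=[m-\tau,\frac m{\kappa-\tau}]\cup[b,b+\tau]\subset\mathcal E$.
\end{definition}

An admissible function is Lipschitz, and constant near $0$ and near infinity. Its sublevel sets $\{\Gamma\le\theta\}$, $0\le\theta<1$, satisfy the hypotheses of Lemma \ref{cacc} with fixed $r_0$ and $R_0$. Along each ray from the origin, $\Gamma$ varies only where $|\xi|\in I$. So, for $t\le\tilde t$,
\[
|\Gamma(t\nu)-\Gamma(\tilde t\tilde\nu)|\le C\,|[t,\tilde t]\cap I|+C\,1_{\{t\ge c\}}|\nu-\tilde\nu| .
\]
Since $a_\eps'\ge c$ on $I$, formula \eqref{D} gives
\begin{equation}\label{GD}
|\Gamma(\xi)-\Gamma(\eta)|^2\le CD_\eps(\xi,\eta),\qquad\hbox{and hence}\qquad|\n[\Gamma(\n v)]|^2\le CQ .
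\end{equation}

\begin{proposition}\label{trap}
Let $\Gamma$ be admissible, $L>0$ and $s>N$. There exists $\delta\in(0,1)$ with the following property. If $u$ solves \eqref{eq} in $B_2$ and
\[
|\n u|\le L,\qquad\|f\|_{L^s(B_2)}\le\delta,\qquad|B_2\cap\{\Gamma(\n u)>0\}|\le\delta,
\]
then $\Gamma(\n u)\le1/2$ a.e. in $B_1$.
\end{proposition}
\begin{proof}
Fix $x\in B_1$. Set $\gamma=1-N/s$, $\beta=1+1/N$ and
\[
Y(r,\theta)=r^{-N}|B_r(x)\cap\{\Gamma(\n u)>\theta\}| .
\]
We claim that, for $r\le1$, $\theta\ge0$, $d>0$ and $\theta+4d\le1/2$,
\begin{equation}\label{rec}
Y(r/2,\theta+4d)\le Cd^{-2N-10}\big(Y(r,\theta)^\beta+\delta r^\gamma\big).
\end{equation}

Rescale $B_r(x)$ to $B_1$. By Lemma \ref{approx}, for some small $\eps$ there is a solution $v$ of \eqref{reg} with $\int_{B_1}D_\eps(\n u,\n v)\le C\delta r^\gamma$. By \eqref{GD},
\begin{equation}\label{cheb}
|B_1\cap\{|\Gamma(\n u)-\Gamma(\n v)|>d\}|\le Cd^{-2}\delta r^\gamma .
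\end{equation}
Since $|\n v|^2\le C+CD_\eps(\n u,\n v)$, it follows that
\[
Z:=\int_{B_1\cap\{\Gamma(\n v)>\theta+d\}}(1+|\n v|^2)\le Cd^{-2}\big(Y(r,\theta)+\delta r^\gamma\big).
\]
Let $K=\{\Gamma\le\theta+d\}$ and $\varphi=(\Gamma(\n v)-\theta-2d)^+$. Where $\varphi>0$ we have $\dist(\n v,K)\ge cd$. So Lemma \ref{cacc} and \eqref{GD} give $\|\varphi\|^2_{H^1(B_{1/2})}\le Cd^{-N-1}Z$. By the embedding of $H^1$ in $L^{2\beta}$,
\[
|B_{1/2}\cap\{\Gamma(\n v)>\theta+3d\}|\le C(d^{-N-3}Z)^\beta .
\]
Using \eqref{cheb} once more we obtain \eqref{rec}.

Now take $d_j=(j+1)^{-2}/16$, $\theta_0=0$ and $\theta_{j+1}=\theta_j+4d_j$, so that $\theta_j<1/2$. The numbers $Y_j=Y(2^{-j},\theta_j)$ satisfy
\[
Y_0\le\delta,\qquad Y_{j+1}\le C(j+1)^{4N+20}\big(Y_j^\beta+\delta2^{-j\gamma}\big).
\]
If $\delta$ is small, induction gives $Y_j\le\delta^{1/2}2^{-j\gamma/2}$. Thus no $x\in B_1$ is a density point of $\{\Gamma(\n u)>1/2\}$.
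\end{proof}

\begin{corollary}\label{unif}
Let $u_k$ be equi-Lipschitz solutions in $B_{2r}$ with data $f_k\to0$ in $L^s(B_{2r})$, $s>N$, and let $u_k\to v$ uniformly. Then
\begin{itemize}
\item[(i)] $\limsup_k\|\n u_k\|_{L^\infty(B_r)}\le\|\n v\|_{L^\infty(B_{2r})}$;
\item[(ii)] if $v$ is affine, $\n u_k\to\n v$ in $L^\infty(B_r)$.
\end{itemize}
\end{corollary}
\begin{proof}
We may take $r=1$. By Lemma \ref{compact} the gradients converge in measure. For (i), apply Proposition \ref{trap} to \eqref{ball}, with $b\in\mathcal E$ slightly larger than $\|\n v\|_\infty$ and $\tau$ small. This also proves (ii) when $\n v=0$.

If $\n v=\xi_0\ne0$, use \eqref{cone} with $e=\xi_0/|\xi_0|$. Choose first $m<|\xi_0|<b$ in $\mathcal E$ close to $|\xi_0|$, then $\kappa$ close to $1$ and $\tau$ small. Then $\Gamma$ is admissible and vanishes near $\xi_0$, and $\{\Gamma<1\}$ lies in an arbitrarily small neighbourhood of $\xi_0$.
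\end{proof}

We say that $x$ is a \emph{regular point} of $u$ if the essential oscillation of $\n u$ on $B_r(x)$ tends to $0$ with $r$. At such a point $u$ is differentiable.

\begin{corollary}\label{partial}
Let $u$ solve \eqref{eq} with $f\in L^s_{\rm loc}$, $s>N$. If some blow-up of $u$ at $x$ is affine, then $x$ is regular. If $f=0$, then $\mathcal H^{N-2}$-almost every point is regular.
\end{corollary}
\begin{proof}
The rescaled data tend to $0$ in $L^s_{\rm loc}$, so the first statement follows from Corollary \ref{unif}(ii).

Let $f=0$ and $T_j(\xi)=(|\xi|-1/j)^+\xi/|\xi|$. Take $r_0\le1$ with $a(3r_0)<1/j$. For the functions $v_\eps$ of Lemma \ref{approx} we have $|\n T_j(\sigma)|^2\le CQ\,1_{\{w\ge3r_0\}}$. Applying Lemma \ref{cacc} with $K=\overline B_{2r_0}$ and letting $\eps\to0$, we find that $V_j:=T_j(A(\n u))\in H^1_{\rm loc}$.

By \cite[Section 2.4.3]{EG}, for $\mathcal H^{N-2}$-a.e. $x$ and all $j$ we have $r^{2-N}\int_{B_r(x)}|\n V_j|^2\to0$. Let $v$ be a blow-up at such a point. By the Poincar\'e inequality and Lemma \ref{compact}, each $T_j(A(\n v))$ is constant. Hence $A(\n v)$ is constant and $v$ is affine.
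\end{proof}

\section{A strong maximum principle for the gradient}\label{sec3}

In this section $v$ is a solution in $\RN$ with $f=0$ and $|\n v|\le1$. We consider the closed set
\[
S=\{x\mid\|\n v\|_{L^\infty(B_r(x))}=1\hbox{ for all }r>0\}.
\]
Let $\Lambda=1+\max_{[1/2,2]}ta'(t)/a(t)$. Fix $\theta\in(0,1/2]$ with $96\Lambda\theta^2\le1/4$, and set $\mu_0=\theta^2/36$.

\begin{theorem}\label{smp}
Suppose that
\begin{equation}\label{pinch}
v(0)=0,\qquad0\in S,\qquad|\n v-e_N|\le\mu_0\ \hbox{ a.e. in }B_1 .
\end{equation}
Then $v$ is affine.
\end{theorem}

By \eqref{pinch}, the function $v-x_N$ is $\mu_0$-Lipschitz in $B_1$, and $\{v=0\}$ is there a Lipschitz graph over the variable $x'$. We first propagate the maximum along this graph.

\begin{lemma}\label{two}
If \eqref{pinch} holds, then $\{v=0\}\cap B_{1/10}\subset S$.
\end{lemma}
\begin{proof}
Suppose that $y_0\in B_{1/10}\setminus S$ and $v(y_0)=0$. Then $y_0'\ne0$. Choose $0<\delta<\min\{|y_0'|,1/100\}$ so that the Lipschitz constant $\ell$ of $v$ on $B_{20\delta}(y_0)$ is less than $1$.

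\emph{Step 1: the test function.} Let $\psi:\R\to[0,1]$ be continuous, zero outside $(-\delta,3\delta)$, and smooth and positive inside. We take it nondecreasing on $(-\delta,2\delta]$ and affine near the two ends of $(-\delta,3\delta)$, so that $|\psi''|\le C_\delta\psi$ in this interval. Set $\varrho(y)=|y'-y_0'|$ and
\begin{gather*}
G(s,t,y)=(s-t)^+\,e^{M(\theta(s-t)-\varrho(y))}\,\psi(s)^2\psi(-t)^2,\\
F(s,t,y)=G(s,t,y)-e^{-M/6}(s-t).
\end{gather*}
We will choose first $M$ large and then $z>0$ small. The constants $C$ may depend on $M$ and $\delta$, but not on $z$; the constants $C_\delta$ depend on neither $M$ nor $z$. We claim that
\begin{equation}\label{claim}
\Xi(x,y):=|x-y|-v(x)+v(y)-zF(v(x),v(y),y)\ge0
\end{equation}
on the compact set
\[
\mathcal K=\{(x,y)\mid\delta\le\varrho(y)\le1/5,\ |y_N|\le1/2,\ |x-y|\le1/10\}\subset B_1\times B_1 .
\]

The claim proves the lemma. Indeed, $\delta<\varrho(0)\le1/10$, and $e^{-M/10}\psi(0)^4>e^{-M/6}$ for large $M$. So \eqref{claim} gives $|x-y|\ge(1+cz)(v(x)-v(y))$ for $x,y$ near $0$, which contradicts $0\in S$.

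\emph{Step 2: a negative minimum is interior.} Suppose that $\Xi(x,y)<0$, and write
\[
s=v(x),\qquad t=v(y),\qquad h=|x-y|,\qquad e=(x-y)/h .
\]
Since $|s-t|\le h$, we must have $s>t$ and $F>0$. Hence $G>0$, $|s|,|t|<3\delta$ and
\[
0<h\le(1+Cz)(s-t)\le7\delta .
\]
This excludes $h=1/10$ and $|y_N|=1/2$. If $\varrho(y)=1/5$, then $\theta(s-t)-\varrho(y)<-1/6$ and $F\le0$, which is impossible. If $\varrho(y)=\delta$, then $|y-y_0|\le5\delta$, so $s-t\le\ell h$, which is impossible for small $z$. Thus $(x,y)$ is interior to $\mathcal K$. Moreover $1-Cz\le(s-t)/h\le e\cdot e_N+\mu_0$, whence $|e'|<2\sqrt{\mu_0}$.

Assume now that the claim is false. Replace $v$ in $\Xi$ by the smooth function $v_\eps$ of Lemma \ref{approx}, and take a minimum point $(x,y)$ in $\mathcal K$. By uniform convergence, for small $\eps$ this point is interior and satisfies
\[
G>0,\qquad 0<s-t\le2h,\qquad|e'|\le2\sqrt{\mu_0}.
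\]
For the rest of the proof we write $v$ for $v_\eps$, and the subscripts $x,y$ on $w,\nu,\lambda$ indicate the point of evaluation.

\emph{Step 3: the conditions at the minimum.} The first order conditions are
\[
(1+zF_s)\n v(x)=e,\qquad(1-zF_t)\n v(y)=e+z\n_yG .
\]
The first derivatives of $F$ are bounded and $|\n_yG|=MG$. Hence, for small $z$,
\[
w_x,w_y\in[1/2,2],\qquad\nu_x=e,\qquad|\nu_y-e|\le2zMG,\qquad|\nu_y'|\le\theta/2 .
\]
In particular $0\le\lambda_x,\lambda_y\le\Lambda$. The second order condition in the direction $(\xi,\eta)$ is
\[
zD^2G[\Theta,\Theta]\le\frac{|(\xi-\eta)^\perp|^2}h-(1+zF_s)D^2v(x)[\xi,\xi]+(1-zF_t)D^2v(y)[\eta,\eta],
\]
where $\Theta=(\n v(x)\cdot\xi,\n v(y)\cdot\eta,\eta)$ and $\perp$ denotes the projection on $e^\perp$.

Take orthonormal bases $(\xi_i)$ of $\nu_x^\perp$ and $(\eta_i)$ of $\nu_y^\perp$ with $|\xi_i-\eta_i|\le|\nu_x-\nu_y|$. We add the inequalities corresponding to the directions
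\[
(\xi_i,\eta_i),\qquad(\sqrt{\lambda_x}\,\nu_x,0),\qquad(0,-\sqrt{\lambda_y}\,\nu_y).
\]
By \eqref{nondiv} the second derivatives of $v$ disappear. Since $G\le Ch$, we obtain
\begin{equation}\label{sum}
z\big(T_1+\lambda_xw_x^2T_2+\lambda_yw_y^2T_3\big)\le(N-1+\Lambda)\frac{|\nu_y-e|^2}h\le Cz^2G .
\end{equation}
Here $T_1=\sum_iD_y^2G[\eta_i,\eta_i]$, while $T_2$ and $T_3$ are the second derivatives at $r=0$ of $G(s+r,t,y)$ and $G(s,t-r,y-r\nu_y/w_y)$.

\emph{Step 4: conclusion.} As $\n\varrho$ is a unit vector orthogonal to $e_N$,
\[
T_1\ge\big(M^2(1-|\nu_y'|^2)-NM/\delta\big)G\ge\big(M^2/2-NM/\delta\big)G .
\]
Up to positive constant factors, the two functions defining $T_2$ and $T_3$ have the form $(s-t+r)e^{\gamma(r)}\psi(\tau+r)^2$. Here $\tau=s$ or $\tau=-t$, and at $r=0$ we have $0\le\gamma'\le2\theta M$ and $|\gamma''|\le M/\delta$. With $\beta=\psi'(\tau)/\psi(\tau)$, we get for $j=2,3$
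\[
\frac{T_j}G=\frac{2\gamma'+4\beta}{s-t}+\gamma''+\gamma'^2+4\gamma'\beta+2\beta^2+2\frac{\psi''(\tau)}{\psi(\tau)} .
\]
If $\beta\ge0$, this is at least $-M/\delta-C_\delta$. If $\beta<0$, then $\tau>2\delta$. Since both $s$ and $-t$ exceed $-\delta$, this gives $s-t>\delta$. Thus $4\beta/(s-t)\ge-\beta^2-4\delta^{-2}$, and also $4\gamma'\beta\ge-\beta^2-4\gamma'^2$. In both cases
\[
T_j\ge-\big(12\theta^2M^2+M/\delta+C_\delta\big)G .
\]
The left hand side of \eqref{sum} is therefore at least
\[
z\big(M^2/2-96\Lambda\theta^2M^2-C_\delta M\big)G\ge zG
\]
if $M$ is large. For small $z$ this contradicts \eqref{sum}.
\end{proof}

\begin{lemma}\label{flat}
If \eqref{pinch} holds, then near the origin $\{v=0\}$ coincides with a hyperplane.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the part of the graph $\{v=0\}\cap B_1$ lying over $\{|x'|<1/20\}$. By Lemma \ref{two} and Corollary \ref{partial}, $\mathcal H^{N-1}$-a.e. point of $\Sigma$ is regular, and there $\n v$ is the upward unit normal $n$.

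The mollifications $X_k$ of $A(\n v)/a(1)$ are divergence free, satisfy $|X_k|\le1$, and converge to $n$ a.e. on $\Sigma$. For any Lipschitz graph $\Sigma'$ with the same boundary,
\[
\mathcal H^{N-1}(\Sigma)=\lim_k\int_\Sigma X_k\cdot n=\lim_k\int_{\Sigma'}X_k\cdot n\le\mathcal H^{N-1}(\Sigma').
\]
So $\Sigma$ is a Lipschitz minimal graph, and hence it is smooth.

Suppose that its principal curvatures $\kappa_i$ are not all zero at some $x_0$. By continuity we may assume that $x_0$ is regular, with $\n v(x_0)=n$. Let $d$ be the signed distance from $\Sigma$, positive above it, and let $U=B_r(x_0)\cap\{d>0\}$ with $r$ small. Since $\sum\kappa_i=0$, in $U$ we have
\[
v\le d,\qquad d_{\nu\nu}=0,\qquad\Delta_Td=\sum\frac{\kappa_i}{1+\kappa_id}\le-cd .
\]

Take $0\le\zeta\in C_c^\infty(B_r(x_0))$ with $\zeta(x_0)=1$, constant along the normal segments near $\Sigma$, and set $V=(1-z\zeta)d$. For small $z$, the quantities $\Delta_TV$ and $V_{\nu\nu}$ are smooth functions of $(x,z)$. Both vanish on $\Sigma$ for every $z$: the first because $\Sigma$ is a minimal level set of $V$, the second because $V$ is linear along the normals. So they differ by $O(zd)$ from their values at $z=0$.

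As $ta'(t)/a(t)$ is bounded near $t=1$, it follows that $\n\cdot A(\n V)\le0$ in $U$ for small $z>0$. Since $V=d\ge v$ on $\partial U$, comparison gives $v\le(1-z\zeta)d$ in $U$. This contradicts $\n v(x_0)=n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smp}]
\emph{Step 1: continuation.} Let $\Pi$ be the hyperplane of Lemma \ref{flat}, and let $U$ be the interior of $\Pi\cap S\cap\{v=0\}$ relative to $\Pi$. Then $0\in U$.

Suppose that $x\in\overline U$ is regular. Then $|\n v(x)|=1$, and \eqref{pinch} holds after a translation, a rotation and a rescaling. By the two lemmas, near $x$ the set $\{v=0\}$ is a piece of a hyperplane contained in $S$. This piece contains an open subset of $\Pi$, so $x\in U$.

By Corollary \ref{partial}, almost every open half-line of $\Pi$ issuing from $0$ consists of regular points. Such a half-line lies in $U$. Along it $\n v$ is a continuous unit normal to $\Pi$, whose sign is fixed by \eqref{pinch}. After a rotation we have $\Pi=\{x_N=0\}$ and $v=0$ on $\Pi$, and a.e. point of $\Pi$ is regular with $\n v=e_N$.

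\emph{Step 2: horizontal averages.} Fix $0\le\zeta\in C_c^\infty(\R^{N-1})$ with integral $1$, and set $\zeta_R(x')=R^{1-N}\zeta((x'-y')/R)$, where $y'$ is arbitrary. Test the equation with $\zeta_R(x')\min\{x_N^+/\delta,1\}(T-x_N)^+$ and let $\delta\to0$. By Step 1,
\[
\frac1T\int_0^T\!\!\int\zeta_R\,\big(a(1)-A(\n v)\cdot e_N\big)\,dx'dx_N\le C\,\frac TR .
\]
On $\overline B_1$ the function $a(1)-A(\xi)\cdot e_N$ is nonnegative and vanishes only at $e_N$. So for every $\eta>0$ we have $1-\xi_N\le\eta+C_\eta(a(1)-A(\xi)\cdot e_N)$ there. Hence
\begin{equation}\label{aver}
\int\zeta_R(x')\frac{v(x',T)}T\,dx'\ge1-\eta-C_\eta\frac TR\qquad\hbox{for all }y',R,T .
\end{equation}

\emph{Step 3: the least slope.} Let $m=\inf_{x_N>0}v(x)/x_N\in[-1,1]$, and suppose that $m<1$. Take a minimizing sequence $(y_k',T_k)$. Up to a subsequence, $v(y_k'+T_kx',T_kx_N)/T_k$ converges to a solution $V$ which still satisfies \eqref{aver}. The function $\varphi=V-mx_N$ is nonnegative in $\{x_N>0\}$ and vanishes at $e_N$. By \eqref{aver} it is positive on some closed ball $\overline{B_\rho(y)}$ with $y_N=1$ and $\rho<1$.

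Take the largest $R$ such that $\varphi>0$ in the ellipsoid
\[
R^{-2}|x'-y'|^2+\rho^{-2}(x_N-1)^2<1 .
\]
Then $\varphi$ vanishes at a boundary point $x_0$ different from the poles $y\pm\rho e_N$. So there is a ball $B_r(x_1)$ on whose closure $\varphi$ is positive except at $x_0\in\partial B_r(x_1)$, and $n=x_0-x_1$ is not parallel to $e_N$. Define
\[
b_z(x)=\left\{\begin{array}{ll}
z\big(e^{-M|x-x_1|^2}-e^{-Mr^2}\big)&\hbox{if }m\ne0,\\[4pt]
\displaystyle\int_{|x-x_1|}^ra^{-1}(zt^{1-N})\,dt&\hbox{if }m=0 .
\end{array}\right.
\]
In a small ball $B$ centered at $x_0$, the function $mx_N+b_z$ is a subsolution for $M$ large and all small $z>0$. For $m\ne0$ this follows from $DA(me_N)n\cdot n>0$ and the continuity of $DA$. For $m=0$ it is an exact radial solution.

The function $b_z$ is negative outside $\overline{B_r(x_1)}$ and tends to $0$ uniformly on $B$ as $z\to0$. So $\min_{\partial B}(\varphi-b_z)>0$ for small $z$. By comparison $\varphi(x_0)>b_z(x_0)=0$, a contradiction.

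Therefore $m=1$. Since $v$ is $1$-Lipschitz and vanishes on $\Pi$, we get $v=x_N$ in $\{x_N>0\}$. Steps 2 and 3, applied to $-v(-x)$, give the same in the other half-space.
\end{proof}

\section{Proof of the main Theorems}\label{sec4}

\begin{proof}[Proof of Theorem \ref{liouville}]
Suppose that $v$ is not affine, and let $L=\|\n v\|_\infty$. Replacing $v$ by $v/L$ and $a$ by $a(L\,\cdot)$, we may assume $L=1$. Fix $\mu\in(0,\mu_0]$ smaller than half the essential oscillation of $\n v$ on $\RN$.

By Corollary \ref{partial} there are regular points $x_k$ such that, after a rotation, $\n v(x_k)\to e_N$. The radii
\[
r_k=\sup\{r\mid\|\n v-\n v(x_k)\|_{L^\infty(B_r(x_k))}\le\mu\}
\]
are positive and finite. Up to a subsequence, $v_k=(v(x_k+r_k\,\cdot)-v(x_k))/r_k$ converges to a $1$-Lipschitz solution $V$ in $\RN$, with $V(0)=0$ and $|\n V-e_N|\le\mu$ in $B_1$.

By Corollary \ref{unif}(i), $\|\n V\|_{L^\infty(B_r)}=1$ for every $r>0$. So $V$ satisfies \eqref{pinch}, and it is affine by Theorem \ref{smp}. Corollary \ref{unif}(ii) now gives $\|\n v_k-\n v_k(0)\|_{L^\infty(B_2)}\to0$. This contradicts the definition of $r_k$.
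\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x\in\Omega$. By Lemma \ref{compact}, any blow-up of $u$ at $x$ is a globally Lipschitz solution in $\RN$ with $f=0$. By Theorem \ref{liouville} it is affine, and by Corollary \ref{partial} the point $x$ is regular. As every point is regular, $u\in C^1(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{appl}]
By $(\Phi)$ and convexity, $a$ satisfies (a1) and (a2), and it is comparable with $t^{p-1}$ for large $t$. In particular $u$ is continuous \cite[Chapter 4]{LU}. As $u$ vanishes at infinity, $F:=\|g(u)\|_\infty$ is finite. By Theorem \ref{main} it suffices to prove that $u$ is Lipschitz. We use the method of \cite{IL}.

By the comparison principle, if a smooth $\varphi$ touches $u$ from above at a point where $\n\varphi\ne0$, then $\tr(DA(\n\varphi)D^2\varphi)\ge-F$ there. If it touches from below, the same trace is at most $F$.

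For $t>0$ set
\[
m(t)=\sup_{x,y}\{u(x)-u(y)-t|x-y|\}.
\]
This function is nonnegative, convex and nonincreasing. Let $t$ be a point where $m$ is positive and twice differentiable, and let $\mu>m''(t)$. The supremum is attained at some $(x_0,y_0)$, and $h:=|x_0-y_0|=-m'(t)>0$. Insert $\tau=t-(|x-y|-h)/\mu$ in the inequality $u(x)-u(y)\le\tau|x-y|+m(\tau)$. Near $(x_0,y_0)$ we obtain
\[
u(x)-u(y)\le m(t)+t|x-y|-\frac{(|x-y|-h)^2}{2\mu},
\]
with equality at $(x_0,y_0)$.

Let $e=(x_0-y_0)/h$. By \cite[Theorem 3.2]{CIL}, for each $\eta>0$ there are a limiting superjet $(te,X)$ of $u$ at $x_0$ and a limiting subjet $(te,Y)$ at $y_0$, with $X\le Y$ and $(X-Y)e\cdot e\le-4/\mu+\eta$. Hence
\[
-2F\le\tr\big(DA(te)(X-Y)\big)\le a'(t)(-4/\mu+\eta).
\]
It follows that $2a'\le Fm''$ a.e. on $\{m>0\}$. If $m(T)>0$ for some $T>1$, integration gives $2(a(T)-a(1))\le F|m'(1^+)|$. Since $a$ is unbounded, $m(T)=0$ for large $T$. That is, $u$ is Lipschitz.
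\end{proof}

\section{A counterexample}\label{sec5}

Let $\mathcal A$ be the set of smooth functions $a$ on $[0,\infty)$ such that $a'>0$, and $a(t)=t$ near $0$ and for $t\ge2$. We write $L_au=-\n\cdot A(\n u)$. We use two known facts.
\begin{itemize}
\item \emph{Stampacchia's estimate.} Let $B$ be a ball, $\varphi\in H_0^1(B)$ and $l_0\ge0$. If $\int_{\{\varphi>l\}}|\n\varphi|^2\le\int_{\{\varphi>l\}}h^2$ for all $l\ge l_0$, then $\varphi\le l_0+C\|h\|_{L^{2N}}$.
\item \emph{A special case of Savin's theorem} \cite{Sa}. Let $U$ solve in $B_1$ an elliptic equation $\tr(M(\n U)D^2U)=0$, where $M(\xi)=I$ for $|\xi|\le\delta$. If $\|U\|_\infty\le c(N,\delta)$, then $|\n U|\le\delta$ in $B_{1/2}$.
\end{itemize}

\begin{lemma}\label{stab}
Let $B$ be a ball, $a\in\mathcal A$, $u\in C_c^\infty(B)$ and $\delta,\eta>0$. There exists $\eps>0$ with the following property. If $\tilde a\in\mathcal A$ satisfies
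\begin{equation}\label{close}
\|\tilde a-a\|_\infty\le\eps,\qquad\tilde a(t)=t\ \hbox{ on }[0,\delta],
\end{equation}
then $\|\tilde u-u\|_\infty+\|L_{\tilde a}\tilde u-L_au\|_\infty\le\eta$ for some $\tilde u\in C_c^\infty(B)$.
\end{lemma}
\begin{proof}
Let $U\in H_0^1(B)$ solve $L_{\tilde a}U=L_au$. It is smooth in $B$. Test with $\varphi=(\pm(U-u)-l)^+$, $l\ge0$. The uniform ellipticity of $A$ gives $c\int|\n\varphi|^2\le\eps\int|\n\varphi|$. By Stampacchia's estimate $\|U-u\|_\infty\le C\eps$, with $C$ independent of $\tilde a$.

Fix a closed annulus in $B$ which surrounds the support of $u$. For small $\eps$, Savin's theorem gives $|\n U|\le\delta$ in a fixed neighbourhood of this annulus. So $U$ is harmonic there, and its $C^2$ norm on the annulus is $O(\eps)$. We obtain $\tilde u$ by cutting $U$ off across the annulus.
\end{proof}

The next lemma shows that, if the graph of $a$ is close to a staircase, the gradient can be raised at almost no cost in $L^s$.

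\begin{lemma}\label{stairs}
Let $B$ be a ball, $a\in\mathcal A$, $s<\infty$ and $\eta>0$. For all small $\delta>0$ and all $\eps>0$ there exist $\tilde a\in\mathcal A$ satisfying \eqref{close} and $u\in C_c^\infty(B)$ such that $\|L_{\tilde a}u\|_{L^s}\le\eta$ and $\max|\n u|\ge1$.
\end{lemma}
\begin{proof}
We build $\tilde a$ and $u$ together. At each stage $\tilde a$ is increasing and piecewise affine on some interval $[0,t]$, while $|\n u|\le t$ everywhere and $\n u=te_N$ on an open set.

We start with $t=2\delta$, $\tilde a$ the identity and $u=2\delta u_0$. Here $u_0\in C_c^\infty(B)$ is fixed, $|\n u_0|\le1$, and $\n u_0=e_N$ on an open set. For small $\delta$ we have $\|L_{\tilde a}u\|_{L^s}\le\eta/2$ and $\tilde a=a$ on $[0,2\delta]$.

At a given stage, choose the origin so that $\n u=te_N$ on a cylinder $\{|x'|<r,\ |x_N|<r\}$. Fix $\chi\in C_c^\infty(\{|x'|<r\})$ and $\beta\in C_c^\infty(-r/2,r/2)$, with values in $[0,1]$ and equal to $1$ near $0$. Fix also $0\le\beta_1\in C_c^\infty(r/2,r)$ with $\int\beta_1=\int\beta$. For $h\in(0,1]$ let $\gamma_h$ be the compactly supported primitive of $\beta(\cdot/h)-h\beta_1$, so that $|\gamma_h|\le Ch$. Given $\omega,\alpha,\rho\in(0,1]$, we replace $u$ by
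\[
u+\omega\,\chi(x'/\rho)\gamma_h(x_N),
\]
and we extend $\tilde a$ to $[t,t+\omega]$ with slope $\alpha/\omega$.

Suppose that $\omega h$ and $\omega h^2/\rho^2$ are small. Since $|\n\chi|^2\le C(1-\chi)$, in the cylinder we have $\partial_Nu\ge t/2$ and
\[
|\n u|^2\le(t+\omega\chi)^2+C\omega^2h^2\rho^{-2}(1-\chi)\le(t+\omega)^2 .
\]
Also $\n u=(t+\omega)e_N$ near $0$, so we have reached a new stage. In the cylinder
\[
|\nu'|\le C\frac{\omega h}\rho,\quad|D^2_{x'}u|\le C\frac{\omega h}{\rho^2},\quad|\n_{x'}\partial_Nu|\le C\frac\omega\rho,\quad|\partial^2_Nu|\le C\frac\omega h,
\]
and therefore, a.e. there,
\[
|L_{\tilde a}u|\le C\frac{\omega h}{\rho^2}+\tilde a'(|\n u|)\Big(|\partial_N^2u|+C\frac{\omega^2h}{\rho^2}\Big).
\]
At a corner of $\tilde a$ either slope may be used, because $u_{\nu\nu}=0$ a.e. on each level set of $|\n u|$. We make two kinds of steps.
\begin{itemize}
\item \emph{Horizontal step:} $\omega$ is given, $\rho=1$, $\alpha=h^2$ and $h\to0$. For $x_N<r/2$ we have $|\n u|\ge t$, so $\tilde a'=h^2/\omega$. For $x_N\ge r/2$ we have $|\partial_N^2u|\le Ch$. Hence $L_{\tilde a}u=O(h)$ in the cylinder.
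\item \emph{Vertical step:} $\alpha$ is given, $h=1$, $\omega=\rho^3$ and $\rho\to0$. Now $\tilde a'\le C/\omega$. In the cylinder $L_{\tilde a}u$ is bounded and is supported in a set of measure $O(\rho^{N-1})$.
\end{itemize}
In both cases the change of $L_{\tilde a}u$ tends to $0$ in $L^s$. The endpoint of the graph of $\tilde a$ moves by $(\omega,o(1))$ in the first case and by $(o(1),\alpha)$ in the second.

With finitely many alternating steps we can follow the graph of $a$ as closely as we wish, until $t\in[1,3/2]$, while keeping $\|L_{\tilde a}u\|_{L^s}<\eta$. We then extend $\tilde a$ to $[0,\infty)$ and round off its corners, to get an element of $\mathcal A$ satisfying \eqref{close}. By dominated convergence, the rounding changes $L_{\tilde a}u$ arbitrarily little in $L^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Take disjoint balls $U_k\subset B_1\cap\{x_N>0\}$ converging to the origin. We start from $a_0(t)=t$ and $u_0=0$, and construct $a_k\in\mathcal A$ and $u_k\in C_c^\infty(U_1\cup\dots\cup U_k)$.

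At step $k$, choose $\delta$ as in Lemma \ref{stairs} for $U_k$, $a_{k-1}$ and $s=2N+k$. Then choose $\eps$ so small that Lemma \ref{stab} applies to $u_{k-1}$ in each of $U_1,\dots,U_{k-1}$. Lemma \ref{stairs} provides $a_k$, and $u_k$ in $U_k$. Lemma \ref{stab} provides $u_k$ in the previous balls. Taking $\eta$ and $\eps$ small enough at each step, we can ensure that, with $f_k=L_{a_k}u_k$:
\begin{itemize}
\item $\|f_k-f_{k-1}\|_{L^{2N+k}}\le2^{-k}$ and $|a_k(t)-a_{k-1}(t)|\le2^{-k-1}t$;
\item for $1\le j\le k$, $\inf_t\big(a_k(t+1/j)-a_k(t)\big)>c_j$, where $c_j>0$ is fixed at step $j$;
\item for $1\le j\le k$, $u_k(x_j)-u_k(y_j)>|x_j-y_j|/2$, where $x_j,y_j\in U_j$ are fixed at step $j$.
\end{itemize}
So $f_k\to f$ in every $L^s$, $s<\infty$, and $a_k$ converges uniformly to a function $a$ satisfying (a1) and $t/2\le a(t)\le2t$.

For a unit vector $e$ and $l\ge2$, differentiate the equation of $u_k$ in the direction $e$ and test with $(\partial_eu_k-l)^+$. Since $a_k(t)=t$ for $t\ge2$, we get
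\[
\int_{\{\partial_eu_k>l\}}|\n\partial_eu_k|^2\le\int_{\{\partial_eu_k>l\}}f_k^2 .
\]
By Stampacchia's estimate the $u_k$ are equi-Lipschitz. By Lemma \ref{compact}, a subsequence converges to a compactly supported Lipschitz solution of $L_au=f$. This solution vanishes on $\{x_N<0\}$ and has Lipschitz constant at least $1/2$ on every $U_j$. Hence it is not $C^1$ near the origin.
\end{proof}

\end{document}
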